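\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\N{\mathcal{N}}
\def\p{\partial}
\def\bp{\bar\partial}
\def\dv{\operatorname{div}}

\begin{document}

\title{Non-existence of self-similar solutions in $4+1$ vacuum gravitational collapse\\
beyond Bianchi IX symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider continuously self-similar solutions of the $4+1$ vacuum Einstein equations with a
regular centre, whose homothety is timelike inside the past light cone of the singularity and whose
metric is $C^2$ up to that cone. We prove that such a solution is flat if it has a symmetry group
of dimension at least two, or a single reflection symmetry.
\end{abstract}

\maketitle

\noindent \emph{Introduction.} Bizo\'n, Chmaj and Schmidt \cite{bcs} reduced five-dimensional
vacuum collapse to a $1+1$ dimensional problem by taking the spheres of constant radius to be
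squashed, with symmetry $U(2)$. The critical solutions seen numerically in this model, and in its
triaxial extension with symmetry $SU(2)$ \cite{bcs2}, are discretely self-similar. Bizo\'n and
Wasserman \cite{bw} proved that the $U(2)$ model has no non-flat continuously self-similar (CSS)
solution that is $C^2$ from the centre up to the past light cone of the singularity. They
contrasted this with Christodoulou's CSS solutions for the scalar field \cite{ch}. Their argument
uses an auxiliary function tailored to one system of ordinary differential equations, so it leaves
open how much of the obstruction is due to the ansatz.

We show here that the four-dimensional group $U(2)$ can be replaced by any compact group of
dimension at least two. This covers the triaxial model. It also covers all solutions with symmetry
$U(1)\times U(1)$, whose profiles obey partial differential equations. Moreover, one reflection
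suffices, with no continuous symmetry at all. No smallness is assumed. As in \cite{bw}, we take the
homothety to be timelike inside the cone, so the twisted self-similarity of Rodnianski and
Shlapentokh-Rothman \cite{rsr} is not considered. The case of no reflection and at most one Killing
field remains open.

We first show, without symmetry, that a CSS solution is a Fefferman--Graham ambient metric
\cite{fg}, namely the cone over a Poincar\'e--Einstein four-manifold with an even expansion at
infinity. Even metrics and their doubles have been studied by Gover \cite{gover}, and gap theorems
for them were proved by Gursky, McKeown and Tyrrell \cite{gmt}. For a reflection we apply the
positive mass theorem to the mirror after uniformizing its boundary. The same device appears in
the work of Chru\'sciel and Wutte on holographic energy \cite{cw}.

For the torus, the closest earlier work concerns closed toric Einstein four-manifolds. It is due to
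Liu \cite{liu}, Li and Sun \cite{ls}, Chen and Dong \cite{cd}, and Broder and Lafuente \cite{bl}.
The reduction to a surface, the reduced Bianchi equations, and the idea of applying the maximum
principle to a distinguished Weyl eigenvalue and comparing it with the remaining component are
found in these papers. We rederive the identities that we need. On a closed Einstein manifold this
eigenvalue has a sign for each half of the Weyl tensor. That argument is not available here,
because the two rescaled eigenvalues take opposite values at infinity. The new points are that
their sum still has a sign, and that this is enough for a Gauss--Bonnet argument on the conformal
double. The last step resembles Hopf's use of quadratic differentials on the two-sphere.

\vskip 0.2cm
\noindent \emph{The setting and self-similarity.} Let $\bar X$ be the closed four-ball and $X$ its
interior. Let $s$ be the coordinate on $\R$ and put $K=\p_s$. By a \emph{regular CSS solution} we
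mean a Ricci-flat Lorentzian metric $g$ on $\R\times\bar X$ such that
\begin{itemize}
\item[(i)] $\mathcal{L}_K g=2g$;
\item[(ii)] $K$ is timelike on $\R\times X$, and the boundary $\N=\R\times\p X$ is null;
\item[(iii)] $g$ is smooth in the interior and $C^2$ up to $\N$, and its pull-back to $\N$ is
smooth.
\end{itemize}
In the notation of \cite{bw}, $s=\ln|t|$ and $X=\{\rho<\rho_0\}$. Condition (ii) then says that
$\rho_0$ is the first point where $Z=1$, and the last part of (iii) follows from homogeneity. A
\emph{symmetry group} is a compact Lie group $G$ acting smoothly and effectively on
$\R\times\bar X$ and preserving $g$ and $K$. A \emph{reflection} is a symmetry of order two whose
fixed set is a hypersurface.

\vskip 0.15cm
\noindent \textbf{Theorem.} \emph{A regular CSS solution which has a reflection, or a symmetry
group of dimension at least two, is flat.}
\vskip 0.15cm

The reduction that follows uses no symmetry. Write $\nabla_aK_b=g_{ab}+F_{ab}$ and put
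$E_b=K^aF_{ab}$ and $\tau^2=-g(K,K)=e^{2s}u$, where $u$ is a function on $\bar X$. The two-form $F$
is closed and $\mathcal{L}_KF=2F$. Using also the vacuum equations, we have
\begin{equation}\label{max}
\nabla^aF_{ab}=0,\qquad \nabla_aE_b-\nabla_bE_a=2F_{ab},\qquad \nabla_a\tau^2=-2K_a+2E_a .
\end{equation}
On $\N$ the vector $K$ is causal and tangent, hence null and normal. Thus $u=0$ there, $E=cK$ for
some function $c$, and $\nabla_KK=(1+c)K$. By (i) the generators have expansion $3$ and no shear,
so the Raychaudhuri equation reads $0=3(1+c)-3$. Therefore $E=0$ and $du\neq0$ on $\N$. It follows
that $E=O(u)$ at fixed $s$, and then (\ref{max}) gives
\begin{equation}\label{gradu}
\tau^2|\nabla\ln u|^2=4+O(u).
\end{equation}

We claim that $F=0$. Let $H$ be the projection of $F$ orthogonal to $K$, with
$|H|^2=H_{ab}H^{ab}$. From (\ref{max}),
\begin{equation}\label{id}
\nabla_a\big(\tau^{-5}F^{ab}E_b\big)=\tau^{-5}e,\qquad
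e=F_{ab}F^{ab}+5\tau^{-2}|E|^2=|H|^2+3\tau^{-2}|E|^2 .
\end{equation}
The first expression for $e$ shows that it is bounded, and the second that it vanishes only where
$F$ does. The function $e$, the vector field $F^{ab}E_b$ and the measure $d\mu=\tau^{-5}dv_g$ are
invariant under $K$, so we may integrate over $(\R/\mathbb{Z})\times X$. For a compactly supported
Lipschitz function $\varphi$ on $X$, both $\nabla\varphi$ and $E$ are orthogonal to $K$. Hence
\begin{equation}
\int\varphi\,e\,d\mu=-\int H(\nabla\varphi,E)\,d\mu
\le\frac1{\sqrt2}\int|H|\,|E|\,|\nabla\varphi|\,d\mu
\le\frac1{2\sqrt6}\int\tau|\nabla\varphi|\,e\,d\mu .
\end{equation}
Let $\varphi_0=\min(u,\delta)^2$, with $\delta$ so small that
$\tau|\nabla\varphi_0|\le\frac92\varphi_0$, which is possible by (\ref{gradu}). The integral
$I=\int\varphi_0e\,d\mu$ is finite because the density of $d\mu$ is $O(u^{-5/2})$. Taking
$\varphi=(\varphi_0-\epsilon)_+$ and letting $\epsilon\to0$, we get $I\le\frac{9}{4\sqrt6}I$. Since
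$9<4\sqrt6$, we have $I=0$, which proves the claim.

Now $K_a=-\tau\nabla_a\tau$, and therefore
\begin{equation}\label{cone}
g=-d\tau^2+\tau^2h,\qquad \mathrm{Ric}(h)=-3h,\qquad \mathrm{Riem}(g)=\tau^2W .
\end{equation}
Here $h$ is a Riemannian metric on $X$, $W$ is its Weyl tensor, and all curvature indices are down.

Next we translate the regularity at $\N$. By (\ref{max}), $u$ is $C^3$ on $\bar X$, so
$g|_{s=0}$ is $C^2$ in collar coordinates $(u,y)$, $y\in\p X$. Put $x=\sqrt u$. Then
$x^2h=dx^2+g|_{s=0}$ is a Riemannian metric that is $C^2$ up to $x=0$ in the coordinates $(x,y)$,
and its boundary metric is smooth. The vector $v=x\p_x=2x^2\p_u$ is asymptotically a unit normal for
$h$. Since $\mathrm{Riem}(g)$ is bounded in the coordinates $(u,y)$, Eq.~(\ref{cone}) gives, in the
norm of $h$,
\begin{equation}\label{decay}
|W(v,\cdot,v,\cdot)|=O(x^4),\qquad |v|\,|W|=2|W(v,\cdot,\cdot,\cdot)|=O(x^3).
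\end{equation}
The equality in the second formula is an algebraic identity of four dimensions.

We now apply Theorem A of \cite{cdls}. For a four-dimensional Einstein metric with such a
compactification, and any smooth $\gamma_0$ conformal to the boundary metric, it provides a change
of collar coordinates after which
\begin{equation}\label{fg}
h=x^{-2}\big(dx^2+\gamma(x)\big),\qquad \gamma(x)=\gamma_0+x^2\gamma_2+x^3\gamma_3+\dots,
\end{equation}
with $\gamma(x)$ smooth up to $x=0$. The change is the identity on the boundary, and both it and
its inverse are $C^1$ up to the boundary. The form of the expansion is that of \cite{fg}. In
particular $-\gamma_2$ is the Schouten tensor of $\gamma_0$, and all odd coefficients vanish if
$\gamma_3=0$.

With respect to the new normal $x\p_x$, the electric part of $W$ has norm
$\frac32|\gamma_3|x^3+O(x^4)$. By the Codazzi equation, the $x^3$ term of the magnetic part is a
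multiple of the Cotton tensor of $\gamma_0$. The new $x$ is comparable with the old one, and the
new normal differs from $v$ by $o(1)$. So (\ref{decay}) forces
\begin{equation}\label{even}
\gamma_3=0 .
\end{equation}
From now on $x$ is the coordinate in (\ref{fg}) and $v=x\p_x$. The estimates (\ref{decay}) still
hold.

A symmetry group preserves $\tau$, so it acts effectively on $X$ by isometries of $h$. We choose
$\gamma_0$ invariant. Then $x$, which is determined by $\gamma_0$, is invariant, and the group acts
on the collar through its action on $\p X$.

Two known families show that the hypotheses are needed. For any Einstein metric of the form
(\ref{fg}), the substitution $\tau=e^sx$, $u=x^2$ turns (\ref{cone}) into
\begin{equation}
g=e^{2s}\big(-u\,ds^2-ds\,du+\gamma(\sqrt u)\big).
\end{equation}
Pedersen's $U(2)$-invariant metrics on the ball \cite{ped} therefore show that the theorem fails
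if $C^2$ is replaced by $C^{1,1/2}$. Nor can the ball be replaced by an arbitrary manifold. With
$\sigma_i$ the invariant forms used in \cite{bw}, the massless Page--Pope metrics \cite{pp}
\begin{equation}
h=\frac{dr^2}{P}+4a^2P\sigma_3^2+(r^2-a^2)(\sigma_1^2+\sigma_2^2),\qquad
P=\frac{r^4+(1-6a^2)r^2+a^2-3a^4}{r^2-a^2},
\end{equation}
are even in $1/r$. As $a$ runs over $(\frac12,\infty)$, the value of $2aP'$ at the largest root of
$P$ takes every value in $(2,\infty)$. When it is an integer, $h$ closes smoothly on a disc bundle
over $S^2$.

\vskip 0.2cm
\noindent \emph{Proof.} Glue two copies of $\bar X$ along the boundary, using the collar
(\ref{fg}), to obtain a four-sphere $\hat X$. Extend $x$ to a smooth positive invariant function on
$X$, and then to an odd function on $\hat X$. By (\ref{even}), $\hat h=x^2h$ is a smooth metric on
$\hat X$. Orient $\hat X$, regard the self-dual Weyl tensor as an endomorphism of the self-dual
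two-forms, and put
\begin{equation}
\W=x^{-3}W^+(h)=x^{-1}W^+(\hat h).
\end{equation}
By (\ref{decay}), $W^+(\hat h)$ vanishes on the equator $\{x=0\}$, so $\W$ is smooth on $\hat X$.
The Bianchi identity for $h$ and its conformal covariance \cite{pr} give, in spinor notation,
\begin{equation}\label{dirac}
\hat\nabla^{AA'}\W_{ABCD}=0 .
\end{equation}

Suppose that $g$ is not flat. The two copies of $X$ carry opposite orientations, so
$\W\not\equiv0$ for either orientation of $\hat X$. Equation (\ref{dirac}) implies
$|\hat\Delta\W|\le C|\W|$. By Aronszajn's unique continuation theorem \cite{ar}, $\W$ cannot vanish
to infinite order at any point. It cannot vanish on a hypersurface either, since (\ref{dirac}) would
then force all its normal derivatives to vanish there.

A compact connected group of dimension at least two is $SU(2)$ or $SO(3)$, or else contains a
two-torus. We therefore have three cases.

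\vskip 0.15cm
\noindent \emph{(a) A reflection.} By Smith theory \cite{br}, the fixed set in $\bar X$ is
$\mathbb{Z}_2$-acyclic. It is therefore a connected orientable three-manifold bounded by a
two-sphere. Its interior $Y$ is complete and totally geodesic for $h$, and has scalar curvature
$-6$ by the Gauss equation.

By uniformization, we can choose the invariant metric $\gamma_0$ so that it induces the unit round
metric $d\Omega^2$ on $\p Y$. The trace of the Schouten tensor over a plane in a three-manifold is
the sectional curvature of that plane. Since $\p Y$ is totally geodesic for $\gamma_0$, the trace of
$\gamma_2$ over $\p Y$ is $-1$. Compare the metric of $Y$ with the hyperbolic metric
\begin{equation}
x^{-2}\big(dx^2+(1-x^2/4)^2d\Omega^2\big).
\end{equation}
The difference is tangent to the spheres of constant $x$. Its hyperbolic norm is $O(x^2)$, and by
(\ref{even}) its trace $T$ is $O(x^4)$. The same bounds hold for derivatives.

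Theorem 4.1 of \cite{cher} applies to a complete spin three-manifold of scalar curvature $-6$ with
this decay. It says that the energy is non-negative and vanishes only for hyperbolic space. For a
tangential perturbation, the formula of \cite[Sec.~3]{cher} expresses the energy as the limit of
integrals of a quantity $O(|\p_xT|+x^{-1}|T|)=O(x^3)$ over spheres of area $O(x^{-2})$. The energy
is thus zero, and $Y$ is hyperbolic. The Gauss and Codazzi equations, together with the
tracelessness of $W$, now give $W=0$ along $Y$. This is impossible.

\vskip 0.15cm
\noindent \emph{(b) The groups $SU(2)$ and $SO(3)$.} The action on $\p X$ is effective. If it is
not transitive, its principal orbits are two-dimensional and $\gamma_0$ is locally spherically
symmetric. Then the Cotton tensor of $\gamma_0$ vanishes. With (\ref{even}), this gives $\W=0$ on
the equator, which is impossible.

If the action on $\p X$ is transitive, the group is $SU(2)$. (This is the setting of the self-dual
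metrics of Pedersen and Hitchin \cite{ped,hit}.) The ball retracts onto its non-principal orbit,
which must therefore be a point $o$, and the representation on $T_oX$ is the standard one on
$\mathbb{C}^2$. Choose the orientation so that the group acts on unprimed spinors and fixes primed
ones. The first non-vanishing derivative at $o$,
\[
\hat\nabla_{E_1E_1'}\cdots\hat\nabla_{E_kE_k'}\W_{ABCD},\qquad k\ge0,
\]
is invariant and symmetric in the $k$ pairs of indices. By (\ref{dirac}) it is symmetric in all its
$k+4$ unprimed indices. But $\mathrm{Sym}^{k+4}\,\mathbb{C}^2$ contains no non-zero invariant
vector, so this case is also impossible.

\vskip 0.15cm
\noindent \emph{(c) A two-torus.} First we reduce the problem to a surface. For an effective torus
action on a closed simply connected four-manifold, the orbit space is a polygon whose vertices are
the fixed points, and the action is free over its interior \cite{or}. For $\hat X$ there are two
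vertices, one in each copy of $X$. There are two edges, over which the generators $\xi_1$ and
$\xi_2$ respectively vanish.

Since $h$ is Einstein, the functions $*(\xi_1\wedge\xi_2\wedge d\xi_i)$ are constant on $X$
\cite[Sec.~7.1]{wald}, and they vanish at the fixed point. The planes orthogonal to the orbits are
therefore integrable. Over the interior of the polygon, $\hat h$ is the sum of a metric on the
polygon and a term $G_{ij}d\phi^id\phi^j$. The map $\phi^i\mapsto-\phi^i$ is an isometry there. It
extends to an isometry $\iota$ of $\hat X$, because the omitted set has codimension two.

The fixed set $S$ of $\iota$ consists of the four copies $\phi^i\in\{0,\pi\}$ of the polygon, which
fit together into a two-sphere. It is totally geodesic for both $h$ and $\hat h$, and the Killing
fields are normal to it. We call the curves $\{\xi_i=0\}\subset S$ the axes. The half-turn
generated by $\xi_i$ acts on $S$ as the reflection in the corresponding axis.

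Second, we write the Einstein equations for $h$ on $S$, away from the axes and the equator. Take an
oriented orthonormal frame with $e_1,e_2$ tangent and $e_3,e_4$ normal to $S$, and put
\[
m=e_1-ie_2,\quad n=e_3-ie_4,\quad
\omega_0=e_1\wedge e_2+e_3\wedge e_4,\quad \omega_1-i\omega_2=m\wedge n .
\]
Our sign convention is that $\kappa=R_{1212}=R_{3434}$ is the Gauss curvature of $S$. Let
$W^+_{ij}=\frac12W(\omega_i,\omega_j)$. Invariance under $\iota$ gives $W^+_{01}=W^+_{02}=0$, so
$W^+$ is determined by
\begin{equation}\label{lam}
\lambda^+=W^+_{00}=\kappa+1+R_{1234},\qquad
\Psi^+=\tfrac14R_{mnmn}=\tfrac12(W^+_{11}-W^+_{22})-iW^+_{12}.
\end{equation}
Reversing $e_4$ defines $\lambda^-$ and $\Psi^-$.

Let $\p=\nabla_m$ and $\bp=\nabla_{\bar m}$ act covariantly on tangent and normal indices, so that
$\bp\p=\Delta$ on functions. On a component with $j$ indices $m$ and $j$ indices $n$, the Ricci
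identity reads
\begin{equation}\label{comm}
[\bp,\p]=2j(\kappa+R_{1234})=2j(\lambda^+-1).
\end{equation}
For a Killing field $\xi$ of the torus put $\zeta=h(\xi,n)$, and let $D=|\xi_1\wedge\xi_2|$. For
$a=1,2$ the map $\xi\mapsto\nabla_{e_a}\xi$ is a symmetric endomorphism of the normal plane with
trace $e_a(\ln D)$. Hence
\begin{equation}\label{first}
\p\zeta=\alpha\zeta+\beta^+\bar\zeta,\qquad \p\bar\zeta=\alpha\bar\zeta+\beta^-\zeta,\qquad
\alpha=\tfrac12\p\ln D,
\end{equation}
with coefficients independent of $\xi$. The Einstein equations give
$R_{m\bar nmn}=R_{\bar mnmn}=0$ and $R_{\bar m\bar nmn}=-2(2+\lambda^+)$. So the Killing identity
$\nabla_a\nabla_b\xi_c=-R_{adbc}\xi^d$ becomes
\begin{equation}\label{second}
\p\p\zeta=-2\Psi^+\bar\zeta,\qquad \bp\p\zeta=(2+\lambda^+)\zeta ,
\end{equation}
and likewise for $\bar\zeta$ with the minus quantities.

Substituting (\ref{first}) into (\ref{second}) and comparing coefficients of $\zeta$ and
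$\bar\zeta$, we find $\bp\alpha+|\alpha|^2+|\beta^\pm|^2=2+\lambda^\pm$ and an equation for
$\p\beta^\pm$. The Gauss equation for the flat orbits is
\begin{equation}\label{gauss}
\kappa=\tfrac12\big(|\beta^+|^2+|\beta^-|^2\big)-|\alpha|^2 .
\end{equation}
Since $\lambda^++\lambda^-=2(\kappa+1)$, we obtain, for either sign,
\begin{equation}\label{str}
\bp\alpha=3-2|\alpha|^2,\qquad \lambda=1+|\beta|^2-|\alpha|^2,\qquad
\p\beta+2\alpha\beta=-2\Psi .
\end{equation}
Applying (\ref{comm}) to $\p\zeta$ gives
$\bp(-2\Psi\bar\zeta)-\p\big((2+\lambda)\zeta\big)=2(\lambda-1)\p\zeta$. Its two coefficients are
the Bianchi equations
\begin{equation}\label{bia}
\p\lambda+3\alpha\lambda=-2\bar\beta\Psi,\qquad \bp\Psi+\bar\alpha\Psi=-\tfrac32\beta\lambda .
\end{equation}
For $f=D^{3/2}\lambda$, Eqs.~(\ref{str}) and (\ref{bia}) yield
\begin{equation}\label{f}
\p f=-2D^{3/2}\bar\beta\Psi,\qquad \Delta f=3|\beta|^2f+4D^{3/2}|\Psi|^2 .
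\end{equation}

Third, we add the two versions of (\ref{f}). By (\ref{str}),
$|\beta^+|^2-|\beta^-|^2=\lambda^+-\lambda^-$, so
\begin{equation}
\Delta(f^++f^-)\ge\tfrac32\big(|\beta^+|^2+|\beta^-|^2\big)(f^++f^-)
+\tfrac32D^{3/2}(\lambda^+-\lambda^-)^2 .
\end{equation}
Thus $f^++f^-=2D^{3/2}(\kappa+1)$ is subharmonic where it is positive. It vanishes on the axes. It
also tends to zero at the equator. Indeed, $D=O(x^{-2})$, while $v$ is tangent to $S$ and hence
$\kappa+1=O(x^4)$ by (\ref{decay}). The maximum principle gives $\kappa\le-1$, and (\ref{gauss})
then gives
\begin{equation}\label{key}
|\alpha|^2\ge1 .
\end{equation}

Fourth, we describe $\W$ near the axes and near its zeros. From here on we use only the plus
quantities and drop the superscript. The components of $\W$ are $\hat\lambda=x^{-3}\lambda$ and
$\hat\Psi=x^{-3}\Psi$, and they are smooth on all of $S$. Put
\begin{equation}
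\hat D=x^2D,\qquad w=\frac{9\hat\lambda^2}{4|\hat\Psi|^2}\in[0,\infty],
\end{equation}
where $w$ is defined wherever $\W\neq0$.

About any point of $S$ take $\hat h$-normal coordinates $(z_1,z_2)$. Set $\epsilon_i=1$ if the
$i$-th axis passes through the point, in which case we arrange that it is $\{z_i=0\}$, and set
$\epsilon_i=0$ otherwise. Then $\xi_i=z_i^{\epsilon_i}\nu_i$, where $\nu_1,\nu_2$ is a smooth frame
of the normal bundle which is orthogonal along the axes. In particular, $\hat D$ is
$|z_1|^{\epsilon_1}|z_2|^{\epsilon_2}$ times a smooth positive function.

At a point of an axis, $\W$ is invariant under the rotations of a plane, which we may take to be
$e_1\wedge e_3$. These fix $\omega_1$ and rotate $\omega_0$ into $\omega_2$, so
$\hat\Psi=-\frac32\hat\lambda$ there. Thus $w=1$ on the axes. Since $w$ is also even across each
axis,
\begin{equation}\label{axis}
(w-1)/\hat D^2\ \text{ is smooth wherever }\ \hat\Psi\neq0 .
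\end{equation}

Now centre the coordinates at a zero of $\W$, and let $r^2=z_1^2+z_2^2$. Every nearby point of
$\hat X$ is carried by the torus to a point of $S$ that is no farther from the zero. Hence $\W|_S$
vanishes to a finite order $k\ge1$. Let $(\lambda_k,\Psi_k)$ be the terms of degree $k$ in the
Taylor expansion of $(\hat\lambda,\hat\Psi)$ in a smooth frame. We claim that they have no common
zero other than the origin.

Under the change from $h$ to $\hat h$ we have $\alpha=x(\hat\alpha-\hat\p\ln|x|)$,
$\beta=x\hat\beta$ and $\bp\Psi=x\big(\bar{\hat\p}\Psi-2\Psi\,\bar{\hat\p}\ln|x|\big)$. So
(\ref{bia}) also holds for the hatted quantities, including across the equator. Dilating the
coordinates, we find that $(\lambda_k,\Psi_k)$ satisfies (\ref{bia}) in the flat plane with
\begin{equation}
\alpha=\sum_i\epsilon_i\frac{\p z_i}{2z_i},\qquad
\beta=\sum_i\epsilon_ic_i\frac{\p z_i}{2z_i},\qquad |c_i|=1 .
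\end{equation}
These coefficients come from $\xi_i=z_i^{\epsilon_i}\nu_i$, the orthogonal projection onto $\nu_i$
being $\zeta\mapsto\frac12(\zeta+c_i\bar\zeta)$.

If the claim fails, then $(\lambda_k,\Psi_k)=\ell^j(a,b)$ for a real linear form $\ell$, an integer
$j\ge1$, and polynomials $a,b$ not both divisible by $\ell$. Consider the terms of order
$\ell^{j-1}$ in (\ref{bia}). If the line $\ell=0$ is not an axis, they give $a=b=0$ on it. If it is
the $i$-th axis, they give
\[
(j+\tfrac32)\,a\,\p\ell=-\bar c_i\,b\,\bp\ell,\qquad
(j+\tfrac12)\,b\,\bp\ell=-\tfrac34c_i\,a\,\p\ell .
\]
The determinant is $(j+\frac32)(j+\frac12)-\frac34=j(j+2)\neq0$, so again $a=b=0$ on the line. This
proves the claim. Consequently $|\W|$ is comparable to $r^k$ near the zero, and $\W$ has finitely
many zeros on $S$.

Finally, we define two one-forms on $S$,
\begin{equation}\label{V}
V_0=d\ln|\hat\Psi|+\frac{1-w}{2}\,d\ln\hat D-\frac{3\hat\lambda\,d\hat\lambda}{4|\hat\Psi|^2},
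\qquad V_1=\frac23\,d\ln|\hat\lambda| .
\end{equation}
The first is smooth where $\hat\Psi\neq0$, by (\ref{axis}), and the second is smooth where
$\hat\lambda\neq0$. Removing the hats adds $2\,d\ln|x|$ to each of them.

We compute their divergences in the metric $h$. Let $U=\Psi/|\Psi|$. The second equation of
(\ref{bia}) gives $\p U/U=\p\ln|\Psi|+\alpha+\frac32\lambda\bar\beta\Psi/|\Psi|^2$. Eliminating
$\bar\beta\Psi$ by the first equation, we get $\p U/U=(V_0+2\,d\ln|x|)(m)$. The complex conjugate
of $\p U/U$ is $-\bp U/U$, so (\ref{comm}) with $j=2$ gives
\begin{equation}\label{d0}
\dv V_0=Q,\qquad Q=2(\lambda-1)-2\Delta\ln|x| .
\end{equation}
From (\ref{f}) and (\ref{str}) we have $\Delta\ln|f|=3|\beta|^2-9(|\alpha|^2-1)/w$ and
$\Delta\ln D^{3/2}=9-6|\alpha|^2$. Therefore
\begin{equation}\label{d1}
\dv V_1=Q+6\big(|\alpha|^2-1\big)\Big(1-\frac1w\Big).
\end{equation}
By (\ref{key}), $\dv V_1\ge Q$ wherever $w\ge1$, whatever the sign of $\lambda$.

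By (\ref{lam}) and the conformal transformation law of the Gauss curvature,
$Q\,dA=2\hat\kappa\,d\hat A+(\lambda^+-\lambda^-)\,dA$. The last term is $O(|x|)\,d\hat A$, and it
changes sign when the two copies of $X$ are exchanged. Since $S$ is a sphere, the Gauss--Bonnet
theorem gives
\begin{equation}\label{gb}
\int_SQ\,dA=8\pi .
\end{equation}

For $0<\delta\le\frac14$ choose a smooth function $\chi$ with $\chi=0$ on $[0,1]$, $\chi=1$ on
$[1+\delta,\infty]$ and $0\le\chi'\le2/\delta$. The form $V=(1-\chi(w))V_0+\chi(w)V_1$ is smooth
away from the zeros of $\W$. From (\ref{V}),
\[
V_1-V_0=\tfrac12\,d\ln w+(w-1)\eta,\qquad
\eta=\tfrac12\,d\ln\hat D+\tfrac13\,d\ln|\hat\lambda| .
\]
Using (\ref{d0}) and (\ref{d1}) and completing the square, we obtain
\begin{equation}\label{dV}
\dv V\ge Q+\chi'(w)\Big(\frac{|dw|^2}{2w}+(w-1)\langle dw,\eta\rangle\Big)
\ge Q-w(w-1)|\eta|^2\,\mathbf{1}_{\{1<w<1+\delta\}} .
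\end{equation}
Near a zero of order $k$, the fourth step gives
\begin{align*}
rV_1(\p_r)&=\tfrac23k+O(r)&&\text{where } w\ge1,\\
rV_0(\p_r)&=k\big(1-\tfrac w3\big)+\tfrac12(1-w)(\epsilon_1+\epsilon_2)+O(r)\ge\tfrac13+O(r)
&&\text{where } w\le\tfrac54 .
\end{align*}
So $V(\p_r)>0$ for small $r$, uniformly in $\delta$.

Let $S'$ be $S$ with small coordinate discs about the zeros removed. We choose the discs so that
$V(\p_r)>0$ on their boundaries and, using (\ref{gb}), so that $\int_{S'}Q\,dA>4\pi$. The densities
$\dv V\,dA$ and $|\eta|^2dA$ are conformally invariant. We can therefore apply the divergence
theorem in the smooth metric $\hat h$, and it gives $\int_{S'}\dv V\,dA\le0$ for every $\delta$.

On the other hand, (\ref{axis}) shows that $(w-1)|\eta|^2_{\hat h}$ is bounded on
$S'\cap\{1\le w\le\frac54\}$. The $\hat h$-area of $\{1<w<1+\delta\}$ tends to zero with $\delta$,
so the integral over $S'$ of the last term in (\ref{dV}) tends to zero. Hence
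$\int_{S'}\dv V\,dA>0$ for small $\delta$. The torus case is thus impossible as well, and the
theorem is proved.

\begin{thebibliography}{99}
\bibitem{bcs} P. Bizo\'n, T. Chmaj and B. G. Schmidt, Phys. Rev. Lett. \textbf{95}, 071102 (2005).
\bibitem{bcs2} P. Bizo\'n, T. Chmaj and B. G. Schmidt, \emph{Codimension-two critical behavior in
vacuum gravitational collapse}, arXiv:gr-qc/0608102.
\bibitem{bw} P. Bizo\'n and A. Wasserman, \emph{Remark on non-existence of self-similar solutions
in $4+1$ vacuum gravitational collapse}, arXiv:1003.3306.
\bibitem{ch} D. Christodoulou, Ann. of Math. \textbf{140}, 607 (1994).
\bibitem{rsr} I. Rodnianski and Y. Shlapentokh-Rothman, Ann. of Math. \textbf{198}, 231 (2023);
Y. Shlapentokh-Rothman, \emph{Twisted self-similarity and the Einstein vacuum equations},
arXiv:2205.11715.
\bibitem{fg} C. Fefferman and C. R. Graham, \emph{The ambient metric}, arXiv:0710.0919.
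\bibitem{gover} A. R. Gover, \emph{Almost Einstein and Poincar\'e--Einstein manifolds in Riemannian
signature}, arXiv:0803.3510.
\bibitem{gmt} M. J. Gursky, S. E. McKeown and A. J. Tyrrell, \emph{Self-dual and even
Poincar\'e--Einstein metrics in dimension four}.
\bibitem{cw} P. T. Chru\'sciel (joint work with R. Wutte), \emph{Positivity of holographic mass},
lecture at B\c{e}dlewo, August 2026.
\bibitem{liu} T. Liu, \emph{Toric Einstein 4-manifolds with nonnegative sectional curvature},
arXiv:2311.04840.
\bibitem{ls} M. Li and S. Sun, \emph{Compact toric Einstein four-manifolds}, arXiv:2610.10425.
\bibitem{cd} X. Chen and C. Dong, \emph{Einstein metrics with torus symmetry on $S^4$ and $\R^4$},
arXiv:2610.12210.
\bibitem{bl} K. Broder and R. A. Lafuente, \emph{$T^2$-invariant Einstein metrics on closed
4-manifolds}, arXiv:2610.18219.
\bibitem{cdls} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner, J. Diff. Geom.
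\textbf{69}, 111 (2005), arXiv:math/0401386.
\bibitem{ped} H. Pedersen, Math. Ann. \textbf{274}, 35 (1986).
\bibitem{pp} D. N. Page and C. N. Pope, Class. Quantum Grav. \textbf{4}, 213 (1987).
\bibitem{pr} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vols. 1 and 2 (Cambridge
University Press, 1984 and 1986).
\bibitem{ar} N. Aronszajn, J. Math. Pures Appl. \textbf{36}, 235 (1957).
\bibitem{br} G. E. Bredon, \emph{Introduction to Compact Transformation Groups} (Academic Press,
1972).
\bibitem{cher} P. T. Chru\'sciel and M. Herzlich, Pacific J. Math. \textbf{212}, 231 (2003),
arXiv:math/0110035.
\bibitem{hit} N. J. Hitchin, J. Diff. Geom. \textbf{42}, 30 (1995).
\bibitem{or} P. Orlik and F. Raymond, Trans. Amer. Math. Soc. \textbf{152}, 531 (1970).
\bibitem{wald} R. M. Wald, \emph{General Relativity} (University of Chicago Press, 1984).
\end{thebibliography}

\end{document}
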